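\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title{Global Stable Rigidity of Nilmanifold Endomorphisms\\ with Stable Bundle of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
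A topological conjugacy between a $C^r$ ($r>1$) Anosov map of a nilmanifold and its totally non-invertible linear part is shown to be smooth along stable leaves. The stable bundle may have any dimension and any spectrum, and the map need not be close to its linear part. We also prove that an invariant unstable bundle always yields a conjugacy, and we determine all totally non-invertible linear parts for which conjugacy is equivalent to a constant periodic stable Lyapunov spectrum.
\end{abstract}

\section{Introduction}

Every Anosov diffeomorphism of a nilmanifold is topologically conjugate to an automorphism, and the conjugacy is usually not differentiable. For Anosov maps which are neither invertible nor expanding, structural stability fails \cite{MP,Pr} and a conjugacy to the linear part need not exist. When it does exist, it tends to be regular.

An, Gan, Gu and Shi \cite{AGGS} found this phenomenon for irreducible non-invertible maps of tori. They proved that the conjugacy is smooth along stable leaves, and that its existence is detected by the stable exponents of periodic points, in two cases: when the stable bundle is one-dimensional, and when the map is $C^1$-close to a linear one whose stable eigenvalues are real with distinct moduli. For one-dimensional stable bundle, Gu and Shi \cite{GS} treated pairs of nonlinear toral maps, and Gu and Li \cite{GL} passed from tori to nilmanifolds. Here we compare a nilmanifold Anosov map with its linear part without restriction on the stable dimension, the multiplicities of the exponents, or the distance between the two maps.

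Throughout, $M=N/\Gamma$ is a nilmanifold, $\fn$ is the Lie algebra of $N$, and $\fn_2=[\fn,\fn]$. A local diffeomorphism $f$ of $M$ is \emph{Anosov} if its lift to $N$ is an Anosov diffeomorphism. Its \emph{linear part} $\Psi$ is the endomorphism of $M$ given by the action of $f$ on $\Gamma$. The derivative $\psi=D_e\Psi$ is hyperbolic, with splitting $\fn=\fn^s\oplus\fn^u$. As in \cite{GL}, $\Psi$ is \emph{totally non-invertible} if no eigenvalue of $\psi$ is an algebraic unit, and \emph{horizontally irreducible} if the characteristic polynomial of $\psi$ on $\fn/\fn_2$ is irreducible over $\mathbb Q$.

The \emph{stable spectrum} of a periodic point $p=f^k(p)$ is the list, with multiplicities, of the numbers $\frac1k\log|\mu|$, where $\mu$ runs over the eigenvalues of $Df^k|_{E^s(p)}$. We say that $f$ has \emph{constant stable spectrum} if this list does not depend on $p$.

\subsection{Rigidity of conjugacy}

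Gu and Li ask whether a conjugacy to the linear part must be smooth along stable leaves. Our main result answers this question.

\begin{theorem}\label{thm:A}
Let $f$ be a $C^r$ $(1<r\le\infty)$ Anosov map of a nilmanifold whose linear part $\Psi$ is totally non-invertible. Suppose that a homeomorphism $h$ conjugates $f$ to $\Psi$. Then $h$ is a $C^\rho$ diffeomorphism along each stable leaf for every $1\le\rho<r$. In particular, $Df^k|_{E^s(p)}$ is linearly conjugate to $\psi^k|_{\fn^s}$ whenever $f^k(p)=p$.

Moreover, let $e^{\chi_1}>\dots>e^{\chi_m}$ be the distinct moduli of the eigenvalues of $\psi|_{\fn^s}$. One can take $\rho=r$ if $m=1$, and also if $r$ is neither an integer nor one of the finitely many numbers $1+(\chi_a-\chi_b)/\chi_c$.
\end{theorem}

The case $\dim E^s=1$ is \cite[Theorem 1.2 and Corollary 1.4]{GL}. In that case the equality of exponents is known even for $C^1$ maps, whereas our proof needs $r>1$. Theorem \ref{thm:A} also sharpens the perturbative result of \cite{AGGS}, which gives $C^{1+\beta}$ regularity for some $\beta>0$. For instance, a $C^\infty$ map now has a conjugacy that is $C^\infty$ along stable leaves.

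In the opposite direction we prove the following.

\begin{theorem}\label{thm:B}
Let $f$ be a $C^r$ $(r>1)$ Anosov map of a nilmanifold. Assume that its linear part $\Psi$ is horizontally irreducible and that $\fn^s\cap\fn_2=0$. If $f$ has constant stable spectrum, then $f$ is topologically conjugate to $\Psi$, and the conjugacy is a $C^1$ diffeomorphism along stable leaves, with leafwise derivative continuous on $M$.
\end{theorem}

The condition $\fn^s\cap\fn_2=0$ holds on every torus. It also holds when $\dim\fn^s=1$ \cite[Remark 2.9]{GL}, so Theorem \ref{thm:B} contains \cite[Theorem 1.5]{GL}. Since $f$ is allowed to be invertible, there is a consequence for diffeomorphisms.

\begin{corollary}\label{cor:diffeo}
Let $f$ be a $C^r$ $(r>1)$ Anosov diffeomorphism of $\T^d$ with irreducible linear part. If all periodic points of $f$ have the same Lyapunov exponents, counted with multiplicity, then $f$ is $C^1$ conjugate to its linear part.
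\end{corollary}

Following \cite{Go,GKS,DG,KS26}, Wang \cite{W} recently obtained a $C^{1+\text{H\"older}}$ conjugacy for $C^2$ diffeomorphisms, assuming that each $Df^k(p)$ is conjugate to the $k$-th power of the irreducible linear part. Corollary \ref{cor:diffeo} uses only the moduli of the eigenvalues, and does not assume that they agree with those of the linear part. By \cite[Theorem 1.9]{KS26}, the conjugacy it provides is in fact $C^{1+\text{H\"older}}$, and is $C^\infty$ if $f$ is.

\subsection{Rigidity of the unstable bundle}

An Anosov map is \emph{special} if it has an invariant unstable bundle on $M$. That special maps of nilmanifolds are conjugate to their linear parts is asserted in \cite{MT}. Gu and Li showed that a lemma used there fails in general, and they proved the assertion when $\fn^u$ is an ideal \cite[Proposition 1.6]{GL}. We remove this hypothesis.

\begin{theorem}\label{thm:C}
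A $C^1$ Anosov map of a nilmanifold is special if and only if it is topologically conjugate to its linear part.
\end{theorem}

Together, these theorems extend the equivalence \cite[Corollary 1.8]{GL} to all stable dimensions.

\begin{corollary}\label{cor:equiv}
Let $f$ be a $C^r$ $(r>1)$ Anosov map of a nilmanifold with totally non-invertible linear part $\Psi$. Consider the following statements:
\begin{enumerate}
\item $f$ is special;
\item $f$ is topologically conjugate to $\Psi$;
\item $f$ has an invariant unstable bundle which is $C^{\rho-1}$ for all $1<\rho<r$;
\item $Df^k|_{E^s(p)}$ is linearly conjugate to $\psi^k|_{\fn^s}$ whenever $f^k(p)=p$;
\item $f$ has constant stable spectrum.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Rightarrow(5)$. If $\Psi$ is horizontally irreducible and $\fn^s\cap\fn_2=0$, all five are equivalent.
\end{corollary}

\begin{remark}
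The last sentence applies to every non-invertible irreducible Anosov map of a torus. For a non-toral example with $\dim E^s=2$, let $\omega$ be the standard symplectic form on $\R^2\times\R^2$. Give $N=\R^4\times\R$ the product $(v,z)(v',z')=(v+v',z+z'+\omega(v,v'))$, and put $\Gamma=\mathbb Z^5$ and
\[
\Psi(x,y,z)=(Tx-2y,\ x,\ 2z),\qquad T=\begin{pmatrix}6&1\\1&4\end{pmatrix}.
\]
The horizontal characteristic polynomial $\lambda^4-10\lambda^3+27\lambda^2-20\lambda+4$ is irreducible, with two roots in $(0,1)$ and two in $(1,\infty)$.
\end{remark}

The algebraic hypotheses above are optimal.

\begin{proposition}\label{prop:sharp}
Let $\Psi$ be a hyperbolic nilmanifold endomorphism with $\fn^s\ne0$.
\begin{enumerate}
\item If $\Psi$ is not totally non-invertible, then some $C^\infty$ Anosov map conjugate to $\Psi$ has a fixed point whose stable spectrum differs from that of $\Psi$.
\item Suppose $\Psi$ is totally non-invertible, and that it is not horizontally irreducible or has $\fn^s\cap\fn_2\neq0$. Then some $C^\infty$ Anosov map with linear part $\Psi$ has the stable spectrum of $\Psi$ at all periodic points, but is not conjugate to $\Psi$.
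\end{enumerate}
\end{proposition}

The paper is organized as follows. Section \ref{sec:prelim} collects known results and proves Theorem \ref{thm:C}. In Section \ref{sec:affine} we attach an affine cocycle to each exponent of a map with constant stable spectrum, and show that the conjugacy is $C^1$ along stable leaves as soon as these cocycles split. In Section \ref{sec:rigidity} we show that a conjugacy forces constant stable spectrum. We then obtain the splitting in two ways: from density of preimages for Theorem \ref{thm:A}, and from irreducibility for Theorem \ref{thm:B}. The corollaries and Proposition \ref{prop:sharp} are proved at the end.

\section{Preliminaries}\label{sec:prelim}

We use a right-invariant metric on $N$, and identify $TM$ with $M\times\fn$ by right translations. Thus $D\Psi=\psi$ everywhere. Let $\pi:N\to M$ be the projection, $o=\pi(e)$, and $N^\sigma=\exp\fn^\sigma$ for $\sigma=s,u$. For nearby $x,y\in M$, we write $y-x$ for the small vector $v\in\fn$ with $y=\exp(v)x$. For non-integer $r$, the class $C^r$ is the H\"older class. The word \emph{uniformly} means that the norms on local leaves are bounded independently of the leaf.

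\subsection{Conjugacy on the universal cover}

Let $F$ be a lift of the Anosov map $f$, so that $F(y\gamma)=F(y)\Psi(\gamma)$ for $\gamma\in\Gamma$. Its stable foliation $\widetilde\cF^s$ projects to a foliation $\cF^s$ of $M$, and $\pi$ is injective on each stable leaf. Its unstable foliation $\widetilde\cF^u$ is $\Gamma$-invariant exactly when $f$ is special.

\begin{proposition}[{\cite{Su}; \cite[Section 2]{GL}}]\label{prop:H}
The map $f$ is transitive. There is a unique map $H:N\to N$ at bounded distance from $\Id$ with $HF=\Psi H$. It is a homeomorphism, and with $G=H^{-1}$ the following hold.
\begin{enumerate}
\item $H$ and $G$ are uniformly continuous, and $H(\widetilde\cF^\sigma(y))=N^\sigma H(y)$ for $\sigma=s,u$.
\item $H(y\gamma)\gamma^{-1}\in N^sH(y)$ and $G(y\gamma)\gamma^{-1}\in\widetilde\cF^s(G(y))$ for $\gamma\in\Gamma$.
\item As $k\to\infty$, both $d(H(y\eta),H(y)\eta)$ and $d(G(y\eta),G(y)\eta)$ tend to $0$, uniformly in $y\in N$ and $\eta\in\Psi^k\Gamma$.
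\item $f$ is conjugate to $\Psi$ if and only if $H(y\gamma)=H(y)\gamma$ for all $y$ and $\gamma$. In that case $f$ is special, and every conjugacy lifts to the composition of $H$ with an automorphism and a translation of $N$.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{thm:density}
If $\Psi$ is totally non-invertible, there are $C>0$ and $\mu\in(0,1)$ such that $\Psi^{-k}(x)$ is $C\mu^k$-dense in $M$ for all $x\in M$ and $k\ge1$.
\end{theorem}

Call $v\in\fn$ \emph{irrational} if its image in $\fn/\fn_2$ lies in no proper rational subspace. For such $v$, the flow of left translations by $\exp(tv)$ is minimal and ergodic on $N/\Gamma'$ for every subgroup $\Gamma'\subset\Gamma$ of finite index \cite{AGH}.

If $U\subset\fn$ is a $\psi$-invariant subspace, the smallest rational subspace of $\fn/\fn_2$ containing its image is invariant too. When this rational subspace is all of $\fn/\fn_2$, the irrational vectors are dense in $U$, since the others lie in countably many proper subspaces. This happens for $U=\fn^u$, because a nonsingular integer matrix cannot have all its eigenvalues inside the unit disc. If $\Psi$ is horizontally irreducible, it happens for every invariant $U\not\subset\fn_2$.

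\subsection{Special Anosov maps}

For $\gamma\in\Gamma$ define $T_\gamma$ and $c_\gamma$ by
\[
T_\gamma(y)=H(G(y)\gamma)=c_\gamma(y)\,y\,\gamma .
\]
By Proposition \ref{prop:H}, the functions $c_\gamma$ are continuous and take values in one compact subset of $N^s$. The map $f$ is conjugate to $\Psi$ if and only if they are all equal to $e$. From $T_{\gamma\eta}=T_\eta T_\gamma$ we get
\begin{equation}\label{eq:c}
c_{\gamma\eta}(y)=c_\eta(T_\gamma y)\,c_\gamma(y).
\end{equation}

\begin{lemma}\label{lem:const}
Let $\theta$ be a continuous map from a closed set containing the values of $c_\gamma$ to a metric space. If $\theta\circ c_\gamma$ is invariant under left translation by $\exp(\R v)$ for some irrational $v$, then it is constant.
\end{lemma}

\begin{proof}
The subgroup $\Gamma_k=\Psi^k\Gamma\cap\gamma(\Psi^k\Gamma)\gamma^{-1}$ has finite index. Let $\eta\in\Gamma_k$ and $\eta'=\gamma^{-1}\eta\gamma\in\Psi^k\Gamma$. By Proposition \ref{prop:H}, up to errors tending to $0$ as $k\to\infty$,
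\[
T_\gamma(\eta)\approx H(G(e)\eta\gamma)=H(G(e)\gamma\eta')\approx T_\gamma(e)\eta'=c_\gamma(e)\eta\gamma .
\]
Hence $\sup_{\eta\in\Gamma_k}d(c_\gamma(\eta),c_\gamma(e))\to0$. Given $y\in N$, minimality provides $t_k\in\R$ and $\eta_k\in\Gamma_k$ with $\exp(t_kv)\eta_k\to y$. Therefore $\theta(c_\gamma(y))=\lim\theta(c_\gamma(\eta_k))=\theta(c_\gamma(e))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
One direction is in Proposition \ref{prop:H}. Suppose that $f$ is special. Then $T_\gamma$ permutes the cosets $N^uy$. Fix $y$ and put $c=c_\gamma(y)$. For $u\in N^u$ we have $c_\gamma(uy)u\in N^uc$, and so
\[
cuc^{-1}\in c\,c_\gamma(uy)^{-1}N^u .
\]
Thus $cN^uc^{-1}$ has relatively compact image in $N/N^u$. Mal'cev coordinates identify $N/N^u$ with a vector space in such a way that the projection from $N$ is polynomial \cite[Section 1.2]{CG}. Each one-parameter subgroup of $cN^uc^{-1}$ therefore projects to a bounded polynomial curve, which must be constant. So $c$ normalizes $N^u$.

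It follows that $c^{-1}c_\gamma(uy)\in N^u\cap N^s=\{e\}$. Hence $c_\gamma$ is left $N^u$-invariant, and it is constant by Lemma \ref{lem:const}. By \eqref{eq:c}, the powers $c_\gamma^k=c_{\gamma^k}$ stay in a compact set, which forces $c_\gamma=e$.
\end{proof}

\subsection{Inverse limits and linear cocycles}

Let $X$ be the compact space of backward $\Psi$-orbits $x=(x_0,x_{-1},\dots)$ in $M$. The map $\Psi$ acts on $X$ as a homeomorphism, and $y\in N$ acts by $yx=(\Psi^{-k}(y)x_{-k})_k$. Thus $\Psi(yx)=\Psi(y)\Psi(x)$. The inverse limit of the Haar measures has full support and is invariant under $\Psi$ and $N$. It is ergodic under $\exp(tv)$ for irrational $v$, because this holds in each coordinate. We also write $o$ for the constant orbit at $o$. The set $No$ is dense in $X$.

\begin{lemma}\label{lem:g}
There is a continuous map $g:X\to M$ with $g(yo)=\pi G(y)$ for $y\in N$. It satisfies $g\Psi=fg$. For each $x\in X$, the map $\phi_x(s)=g(sx)$ is a homeomorphism from $N^s$ onto the leaf $\cF^s(gx)$.
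\end{lemma}

\begin{proof}
If $yo$ and $y'o$ are close in $X$, then $y'=zy\eta$ with $z$ close to $e$ and $\eta\in\Psi^k\Gamma$ for a large $k$. By Proposition \ref{prop:H}, $g$ is well defined and uniformly continuous on $No$. So it extends to $X$, and $g\Psi=fg$.

Given $x$, choose $y\in\pi^{-1}(x_0)$ and $\gamma_j\in\Gamma$ with $y\gamma_jo\to x$. The maps $G_j(z)=G(z\gamma_j)\gamma_j^{-1}$ and their inverses are equicontinuous and at uniformly bounded distance from $\Id$. Each $G_j$ sends the closed set $N^sy$ onto the closed set $\widetilde\cF^s(G(y))$. A subsequence converges to a homeomorphism $G_\infty$ with the same property, and $\phi_x(s)=\pi G_\infty(sy)$.
\end{proof}

If $H$ projects to a conjugacy $h$, then $g(x)=h^{-1}(x_0)$, and we regard $g$ as the map $h^{-1}$ on $M$.

From now on $f$ is $C^r$ with $r>1$, $\alpha=\min\{1,r-1\}$, and $n=\dim E^s\geq1$. Let $M_f$ be the space of backward $f$-orbits. Take a smooth embedding $\iota$ of $M$ in the interior of a Euclidean ball $D$. For small $\delta>0$, the attractor of the embedding $(x,z)\mapsto(f(x),\iota(x)+\delta z)$ of $M\times D$ is a copy of $M_f$. In this way $M_f$ is a transitive locally maximal hyperbolic set, with Lipschitz projection to $M$. Bundles over $M_f$ will be pulled back to $X$ by the map $x\mapsto(g\Psi^{-k}x)_k$.

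\begin{proposition}\label{prop:cocycle}
Let $B$ be a H\"older linear cocycle on a H\"older vector bundle $Q$ over $M_f$.
\begin{enumerate}
\item If all periodic exponents of $B$ lie in $[\chi_-,\chi_+]$, then for every $\eps>0$ there is $C$ such that $C^{-1}e^{k(\chi_--\eps)}|w|\le|B^kw|\le Ce^{k(\chi_++\eps)}|w|$ for all $w\in Q$ and $k\ge0$.
\item If all periodic points have the same exponents with the same multiplicities, then $Q$ has a H\"older dominated splitting with one summand for each distinct exponent.
\item If all periodic exponents equal $\chi$, there is a flag $Q=Q^0\supsetneq\dots\supsetneq Q^l=0$ of invariant H\"older subbundles such that $e^{-\chi}B$ preserves a continuous Euclidean norm on each $Q^j/Q^{j+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item 1 is \cite[Theorem 1.3]{K}. Item 2 is \cite[Theorems 1.3 and 3.10]{DG}; see \cite[Section 3]{KS26} for both statements in the present setting.

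Item 3 is due to Kalinin and Sadovskaya \cite[Theorem 3.9]{KS13} when the base is an Anosov diffeomorphism. For our base we use the main theorem of Bochi and Garibaldi \cite{BG}. It concerns a $\theta$-H\"older cocycle over a transitive hyperbolic homeomorphism which is sufficiently strongly fiber-bunched and has no nontrivial invariant $\theta$-H\"older subbundle. Such a cocycle has a continuous Finsler norm with $\|B\|\le e^\beta$, where $\beta$ is its maximal Lyapunov exponent.

Let $\theta$ be a H\"older exponent of $Q$ and $B$, and take a maximal flag of invariant $\theta$-H\"older subbundles. By item 1, each quotient has $\beta=\chi$ and carries Euclidean norms for which $B$ is arbitrarily close to conformal. So the theorem applies, and $e^{-\chi}B$ maps unit balls of some Finsler norm into unit balls. Over a periodic orbit it maps them onto unit balls, since the return map has determinant $\pm1$. Periodic points are dense, so the norm is invariant. The John ellipsoids of its unit balls define the required Euclidean norm.
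\end{proof}

We also need Journ\'e's lemma \cite{J}: for non-integer $\sigma>0$, a function which is uniformly $C^\sigma$ along two complementary transverse foliations with uniformly $C^{\max\{1,\sigma\}}$ leaves is $C^\sigma$, with corresponding bounds.

\section{Affine cocycles along stable leaves}\label{sec:affine}

In this section $f$ has constant stable spectrum, with distinct exponents $0>\chi_1>\dots>\chi_m$. We do not yet know that these are the exponents of $\Psi$.

By Proposition \ref{prop:cocycle}, there is a H\"older splitting $E^s=E_1\oplus\dots\oplus E_m$ over $M_f$, and $\frac1k\log|Df^kw|\to\chi_i$ uniformly over unit vectors $w\in E_i$. The bundle $E^i=E_i\oplus\dots\oplus E_m$ is determined by forward growth rates, so it is a continuous bundle on $M$. By the strong stable manifold theorem, $E^i$ is tangent to an invariant foliation $\cF^i$ with uniformly $C^r$ leaves. Inside a small local stable leaf of $x$, the leaf $\cF^i(x)$ coincides with its local leaf. By the $C^r$ section theorem, $E^i$ is uniformly $C^{r-1}$ along $\cF^s$; no bunching is needed for this, because $f$ contracts these leaves. See \cite{HPS} for both theorems. We let $E^{m+1}=0$, and let $\cF^{m+1}$ be the foliation by points.

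\subsection{Transverse coordinates}

Fix $i$. Identify $Q=Q_i=E^i/E^{i+1}$ with the orthogonal complement of $E^{i+1}$ in $E^i$, and let $q_x:\fn\to Q(x)$ be the orthogonal projection. Let $B(x):Q(x)\to Q(fx)$ be induced by $Df$. The next lemma is a quotient version of the usual constructions of stable holonomies and non-stationary linearizations, compare \cite{GK,KS13}.

\begin{lemma}\label{lem:xi}
\leavevmode
\begin{enumerate}
\item For $y\in\cF^s(x)$, the limit $P_{x,y}=\lim_k B^k(x)^{-1}q_{f^kx}B^k(y)$ exists and is an isomorphism $Q(y)\to Q(x)$. It satisfies $P_{x,y}P_{y,z}=P_{x,z}$ and $B(x)P_{x,y}=P_{fx,fy}B(y)$. On local stable leaves it is continuous in $(x,y)$ and uniformly $C^{r-1}$ in $y$.
\item There is a unique $C^1$ map $\xi_x:\cF^i(x)\to Q(x)$ with $\xi_x(x)=0$ and $D_y\xi_x=P_{x,y}q_y$. It is onto, its zero set is $\cF^{i+1}(x)$, and on local leaves $\xi_x(y)$ is continuous in $(x,y)$. Moreover,
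\[
\xi_{fx}\circ f=B(x)\xi_x,\qquad \xi_x=\xi_x(y)+P_{x,y}\xi_y\quad\text{for }y\in\cF^i(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to construct $P$ and $\xi$ on local leaves and to extend them by equivariance. Write $x_k=f^kx$, $y_k=f^ky$ and $I_{x,y}=q_x|_{Q(y)}$. The function
\[
\Delta_x(y)=B(x)^{-1}I_{fx,fy}B(y)I_{x,y}^{-1}-\Id
\]
is uniformly $C^{r-1}$ on the local stable leaf of $x$, and vanishes at $x$. Since $f$ contracts stable leaves, the $C^{r-1}$ norm of $\Delta_{x_k}\circ f^k$ decays exponentially. The $k$-th term $P^k$ of the sequence in item 1 satisfies
\[
P^{k+1}=\bigl(\Id+B^k(x)^{-1}\Delta_{x_k}(y_k)B^k(x)\bigr)P^k ,
\]
and conjugation by $B^k(x)$ has subexponential norm. So $P^k$ converges in $C^{r-1}$, uniformly in $x$, to an invertible limit. The two identities follow from the formula for $P$ and the estimate $I_{x,y}I_{y,z}=I_{x,z}+O(d(y,z)^\alpha)$.

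For $y$ in the local leaf of $\cF^i(x)$, put $\xi^k_x(y)=B^k(x)^{-1}q_{x_k}(y_k-x_k)$. For a unit vector $w\in E^i(y)$,
\[
D_y\xi_x^k(w)=P^kq_yw+O\bigl(\|B^k(x)^{-1}\|\,d(x_k,y_k)^\alpha\,|Df^kw|\bigr),
\]
and the error tends to $0$ exponentially. As $\xi^k_x(x)=0$, the sequence converges in $C^1$, uniformly in $x$. In each of the displayed identities of item 2, the two sides have the same derivative and agree at one point.

Finally, $\xi_x$ is a submersion with kernel $E^{i+1}$. By the implicit function theorem, in a ball of uniform size its zero set is the local leaf of $\cF^{i+1}$, and its image contains a ball of uniform size. The global statements follow from $\xi_{x_k}\circ f^k=B^k(x)\xi_x$, since $f^k$ and $B^k$ are eventually contracting bijections of leaves and of fibers.
\end{proof}

\subsection{A splitting criterion}

\begin{definition}
Let $K\subset N^s$ be a closed connected subgroup with $\Psi K=K$. An \emph{affine cocycle over $K$ with exponent $\chi$} consists of a nonzero vector bundle $Q$ over $X$, isomorphisms $B(x):Q_x\to Q_{\Psi x}$ and $P(x,s):Q_{sx}\to Q_x$, and vectors $a(x,s)\in Q_x$. These are continuous in $(x,s)\in X\times K$ and satisfy:
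\begin{enumerate}
\item[(A1)] $\frac1k\log\|B^k(x)^{\pm1}\|\to\pm\chi$ uniformly;
\item[(A2)] $P(x,s's)=P(x,s)P(sx,s')$ and $a(x,s's)=a(x,s)+P(x,s)a(sx,s')$;
\item[(A3)] $B(x)P(x,s)=P(\Psi x,\Psi s)B(sx)$ and $B(x)a(x,s)=a(\Psi x,\Psi s)$;
\item[(A4)] each map $a(x,\cdot):K\to Q_x$ is onto.
\end{enumerate}
It \emph{splits} if $a(x,s)=C(x)\theta(s)$, where $C(x):\R^d\to Q_x$ is a continuous family of isomorphisms, $\theta:K\to\R^d$ is a continuous surjective homomorphism, and $\theta\Psi=L\theta$ for a linear map $L$ whose eigenvalues all have modulus $e^\chi$.
\end{definition}

\begin{lemma}\label{lem:rep}
Let $K$ be as above, and let all eigenvalues of $L\in GL(d,\R)$ have the same modulus. A continuous anti-homomorphism $\varrho:K\to GL(d,\R)$ with $\varrho(\Psi s)=L\varrho(s)L^{-1}$ is trivial.
\end{lemma}

\begin{proof}
The map $\varrho$ is smooth, and $D_e\varrho$ intertwines $\psi$ with conjugation by $L$. The eigenvalues of the former have modulus less than $1$, and those of the latter have modulus $1$. So $D_e\varrho=0$.
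\end{proof}

\begin{lemma}\label{lem:split}
Suppose there is $x_*\in X$ such that, for a dense set of $x$, the map $a(x,\cdot)$ is the composition of $a(x_*,\cdot)$ with a linear map. Then the affine cocycle splits.
\end{lemma}

\begin{proof}
Put $\theta=a(x_*,\cdot)$, and choose $s_1,\dots,s_d$ such that the $\theta(s_j)$ form a basis of $Q_{x_*}\cong\R^d$. Define $C(x)$ by $C(x)\theta(s_j)=a(x,s_j)$. The identity $a(x,s)=C(x)\theta(s)$ holds for a dense set of $x$, hence for all $x$. By (A4), $C(x)$ is invertible.

By (A3), $\theta\Psi=L\theta$ with $L=C(\Psi x)^{-1}B(x)C(x)$. Since $\theta$ is onto, $L$ does not depend on $x$, and by (A1) its eigenvalues have modulus $e^\chi$. In the same way, (A2) gives
\[
\theta(s's)=\theta(s)+\varrho(s)\theta(s'),\qquad\varrho(s)=C(x)^{-1}P(x,s)C(sx),
\]
where $\varrho(s)$ does not depend on $x$. By (A2) and (A3), Lemma \ref{lem:rep} applies to $\varrho$. Hence $\theta$ is a homomorphism.
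\end{proof}

We now define affine cocycles for $f$ inductively. Suppose $K_i\subset N^s$ is a closed connected subgroup such that
\begin{equation}\label{eq:Ki}
\Psi K_i=K_i\quad\text{and}\quad\phi_x(K_i)=\cF^i(gx)\ \text{ for all }x\in X .
\end{equation}
By Lemma \ref{lem:g}, this holds for $K_1=N^s$. By Lemma \ref{lem:xi}, the formulas
\[
Q_x=Q_i(gx),\qquad P(x,s)=P_{gx,g(sx)},\qquad a_i(x,s)=\xi_{gx}(g(sx)),
\]
together with the maps $B(gx)$, define an affine cocycle over $K_i$ with exponent $\chi_i$. For continuity, note that $g(sx)$ lies in the local leaf of $gx$ when $s$ is small, and that (A3) reduces the general case to this one.

If $a_i$ splits, with homomorphism $\theta_i$, put $K_{i+1}=\ker\theta_i$. By Lemma \ref{lem:xi}, this closed subgroup satisfies \eqref{eq:Ki} for $i+1$. It is connected because $\phi_x$ is a homeomorphism. So the construction continues. We call $f$ \emph{straight} if $a_1,\dots,a_m$ all split. In that case $K_{m+1}=\{e\}$.

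\subsection{Differentiability}

\begin{proposition}\label{prop:C1}
If $f$ is straight, every $\phi_x$ is a $C^1$ diffeomorphism. The isomorphism $Z(x)=D_e\phi_x:\fn^s\to E^s(gx)$ is continuous in $x\in X$, and $Df\circ Z(x)=Z(\Psi x)\circ\psi$.
\end{proposition}

\begin{proof}
Let $\fs_i$ be the sum of the generalized eigenspaces of $\psi$ with eigenvalues of modulus $e^{\chi_i}$. The eigenvalues of $\Psi$ on $K_i/K_{i+1}$ have this modulus, so the Lie algebra of $K_i$ is $\fs_i\oplus\dots\oplus\fs_m$. The splitting gives a continuous family of isomorphisms $C_i(x):\fs_i\to Q_i(gx)$ with
\begin{equation}\label{eq:Ci}
a_i(x,\exp v)=C_i(x)v,\qquad v\in\fs_i .
\end{equation}
For $v\in\fs_i$, let $Z(x)v$ be the vector of $E_i(x)$ whose projection to $Q_i$ is $C_i(x)v$. This defines a continuous family of isomorphisms $Z(x):\fn^s\to E^s(gx)$.

\begin{claim*}
For $v\in\fs_i$, the curve $t\mapsto g(\exp(tv)x)$ has derivative $Z(x)v$ at $t=0$.
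\end{claim*}

\begin{proof}[Proof of Claim]
Choose $\eps>0$ so small that
\[
\tau:=\max\{\chi_{i+1}+\eps,\ (1+\alpha)(\chi_i+\eps)\}<\chi_i-\eps ,
\]
where $\chi_{m+1}=-\infty$. Fix a small $\delta>0$. For small $t\ne0$, let $k$ be the largest integer with $|t|e^{-k(\chi_i-\eps)}\le\delta$. Then $e^{k(\chi_i-\eps)}=O(|t|)$. For $0\le j\le k$, the point $z_j=g(\exp(t\psi^{-j}v)\Psi^{-j}x)$ lies in the local $\cF^i$-leaf of $y_j=g(\Psi^{-j}x)$. Hence the vectors $u_j=z_j-y_j$ satisfy
\[
|u_j|\le Ce^{(k-j)(\chi_i+\eps)},\qquad u_{j-1}=Df(y_j)u_j+O(|u_j|^{1+\alpha}).
\]
Let $\Pi$ be the projection onto $E^{i+1}$ along $E_1\oplus\dots\oplus E_i\oplus E^u$, over the backward orbit $(y_j)$. It is uniformly bounded and commutes with $Df$. It vanishes if $i=m$, and otherwise
\[
|\Pi u_0|\le Ce^{k(\chi_{i+1}+\eps)}+C\sum_{j=1}^ke^{j(\chi_{i+1}+\eps)}e^{(k-j)(1+\alpha)(\chi_i+\eps)}\le C(k+1)e^{k\tau}=o(|t|).
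\]
Since $z_0$ lies in a $C^1$ leaf tangent to $E^i$, we get $u_0=w+o(|t|)+o(|u_0|)$ with $w\in E_i(x)$. On the other hand, by \eqref{eq:Ci},
\[
tC_i(x)v=\xi_{y_0}(z_0)=q_{y_0}u_0+o(|u_0|).
\]
As $q_{y_0}$ is injective on $E_i(x)$, these two relations give $|u_0|=O(|t|)$, and then $u_0=tZ(x)v+o(|t|)$.
\end{proof}

Apply the claim at all points $sx$. It shows that $\phi_x$ has continuous derivatives along the fields of a right-invariant frame on $N^s$. So $\phi_x$ is $C^1$, with invertible derivative $Z(sx)$ at $s$. The last identity of the proposition is the derivative of $fg=g\Psi$.
\end{proof}

\section{Rigidity of conjugacy and of the stable spectrum}\label{sec:rigidity}

\subsection{Conjugacy implies constant stable spectrum}

In this subsection and the next, $\Psi$ is totally non-invertible and $f$ is conjugate to $\Psi$. By Proposition \ref{prop:H}, it is enough to study the conjugacy $h$ induced by $H$. Recall that $g=h^{-1}$.

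\begin{theorem}\label{thm:spectrum}
The map $f$ has constant stable spectrum.
\end{theorem}

As in \cite{AGGS,GL}, we compare two stable discs with the same image under $f^k$. Those papers measure the length of the image. We use instead its Hausdorff contents
\[
\cH_j(Y)=\inf\Bigl\{\sum_\nu\varrho_\nu^{\,j}:\ Y\text{ is covered by leaf balls of radii }\varrho_\nu\Bigr\},\qquad1\le j\le n,
\]
which we bound from above by the covering argument of Douady and Oesterl\'e \cite{DO}. Let $\Lambda_j(p)$ be the sum of the $j$ largest numbers in the stable spectrum of $p$, and let $\Lambda_0(p)=0$.

\begin{lemma}\label{lem:lower}
Let $f^T(p)=p$, and let $Y$ be a neighborhood of $p$ in $\cF^s(p)$. Then $\liminf\frac1k\log\cH_j(f^kY)\ge\Lambda_j(p)$, as $k\to\infty$ through multiples of $T$.
\end{lemma}

\begin{proof}
Work in a chart of the leaf centered at $p$, with an inner product adapted to the moduli of the eigenvalues of $Df^T(p)$. Fix $\eps>0$ and a small ball $D\subset Y$ about $p$, so that $f^TD\subset D$. Call $l\in\{0,\dots,n\}$ a \emph{gap} if $l\in\{0,n\}$, or if the $l$-th and $(l+1)$-st largest stable exponents of $p$ differ. For a gap $l$, let $E'\oplus E''$ be the invariant splitting in which $E'$ carries the $l$ largest exponents.

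The cone $\{|v''|\le|v'|\}$ is invariant under all linear maps close to $Df^T(p)$. So if $D$ is small, $f^T$ preserves it both for tangent vectors and for differences of points of $D$. Consider a slice of $D$ parallel to $E'$. On this slice, $f^k$ followed by the projection to $E'$ is injective and has Jacobian at least $e^{k(\Lambda_l(p)-\eps)}$. By Fubini's theorem, every ball $D'$ of radius $\varrho$ satisfies
\[
\operatorname{vol}\{y\in D:f^ky\in D'\}\le C\varrho^{\,l}e^{-k(\Lambda_l(p)-\eps)} .
\]
The function $l\mapsto l\log\varrho-k\Lambda_l(p)$ is affine between consecutive gaps. Hence the estimate holds for every $l$, in particular for $l=j$. Summing over a cover of $f^kD$ gives $\cH_j(f^kD)\ge C^{-1}\operatorname{vol}(D)\,e^{k(\Lambda_j(p)-\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Fix $j$ and put $\beta=\sup_p\Lambda_j(p)<0$. For a linear map $A$ with singular values $\sigma_1\ge\dots\ge\sigma_n$, write $\omega_j(A)=\sigma_1\cdots\sigma_j$. Choose $c\in(0,1)$ with $\mu\|\psi\|^c<1$, where $\mu$ comes from Theorem \ref{thm:density}. We will show that any two periodic points $p,q$ satisfy
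\begin{equation}\label{eq:max}
\Lambda_j(p)\le c\Lambda_j(q)+(1-c)\beta .
\end{equation}
Taking the supremum over $p$ then gives $\Lambda_j(q)=\beta$ for all $q$, which proves the theorem.

We begin with the covering estimate. For each $T$ there is $\delta>0$ with the following property. The $f^T$-image of a leaf ball with center $y$ and radius $\varrho\le\delta$ lies, in a nearly isometric chart, in the $Df^T(y)$-image of the ball of radius $2\varrho$ in $E^s(y)$. This ellipsoid is covered by $O(\sigma_1\cdots\sigma_j/\sigma_j^{\,j})$ balls of radius $O(\varrho\sigma_j)$, where the $\sigma_i$ are the singular values of $Df^T|_{E^s(y)}$. Consequently, a cover of a set $Y$ by such balls centered in $Y$ yields a cover of $f^TY$ by balls centered in $f^TY$, and the sum $\sum\varrho_\nu^{\,j}$ is multiplied by at most
\[
c_n\sup_{y\in Y}\omega_j(Df^T|_{E^s(y)}).
\]
Here $c_n$ depends only on $n$.

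Let $0<\eps<|\beta|$. Apply Proposition \ref{prop:cocycle}(1) to the $j$-th exterior power of $Df|_{E^s}$. It gives a common multiple $T$ of the periods of $p$ and $q$ such that
\[
c_n\omega_j(Df^T|_{E^s})<e^{T(\beta+\eps)}\ \text{ on }M,\qquad c_n\omega_j(Df^T|_{E^s})<e^{T(\Lambda_j(q)+\eps)}\ \text{ at }q .
\]
Decrease $\delta$ so that the second inequality holds on $B(q,2\delta)$. Choose a neighborhood $\Omega$ of $e$ in $N^s$ so small that, for all $x\in M$ and $k\ge0$, the set $Y_x=g(\Omega x)$ has $f^kY_x$ inside the leaf ball of radius $\delta$ about $f^k(gx)$. The set
\[
f^kY_x=g\bigl(\Psi^k(\Omega)\,\Psi^kx\bigr)
\]
depends on $x$ only through $\Psi^kx$.

Let $k$ be a large multiple of $T$. By Theorem \ref{thm:density}, there is $x$ with $\Psi^kx=h(p)$ and $d(x,h(q))\le C\mu^k$. By the choice of $c$, we have $f^{lT}Y_x\subset B(q,2\delta)$ for $0\le lT\le ck$. Start with the cover of $Y_x$ by one ball of radius $\delta$, and apply the covering estimate $k/T$ times. All factors are less than $1$, so the radii never exceed $\delta$. We obtain
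\[
\cH_j(f^kY_{h(p)})=\cH_j(f^kY_x)\le\delta^j\exp\bigl(k(c\Lambda_j(q)+(1-c)\beta+\eps)\bigr).
\]
Lemma \ref{lem:lower} now gives \eqref{eq:max}, as $\eps$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor:straight}
The map $f$ is straight. Hence $h$ is a $C^1$ diffeomorphism along stable leaves.
\end{corollary}

\begin{proof}
Section \ref{sec:affine} applies by Theorem \ref{thm:spectrum}. Suppose $a_i$ is defined. It depends on $x\in X$ only through $x_0\in M$. If $\Psi^kx_0=o$, then by (A3)
\[
a_i(x,s)=B^k(x)^{-1}a_i(o,\Psi^ks)=B^k(x)^{-1}B^k(o)\,a_i(o,s).
\]
Such points are dense in $X$ by Theorem \ref{thm:density}. So $a_i$ splits by Lemma \ref{lem:split}. We conclude by induction and Proposition \ref{prop:C1}.
\end{proof}

Preimage sets act here as a strongest stable foliation, a viewpoint explained in \cite{AGGS}. For related results on diffeomorphisms, see \cite{KS25}.

\subsection{Bootstrap of the conjugacy}

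Let $C^\sigma_s$ denote the class of continuous maps $w$ on $M$ such that $s\mapsto w(sx)$ is $C^\sigma$ near $e\in N^s$, uniformly in $x$. We keep the splitting $\fn^s=\fs_1\oplus\dots\oplus\fs_m$.

\begin{lemma}\label{lem:linear}
Let $L$ be a linear map whose eigenvalues all have modulus $e^\tau$. Let $\sigma>0$ be a non-integer with $\sigma\chi_c\ne\tau$ for all $c$. If $w$ is a continuous vector-valued function on $M$ and $R=w\circ\Psi-Lw$ belongs to $C^\sigma_s$, then $w\in C^\sigma_s$.
\end{lemma}

\begin{proof}
Concatenate bases of $\fs_1,\dots,\fs_m$ to a basis $v_1,\dots,v_n$ of $\fn^s$. Brackets multiply eigenvalues, so each $\operatorname{span}\{v_j,\dots,v_n\}$ is a subalgebra. We apply Journ\'e's lemma successively in the corresponding subgroups. It thus suffices to fix $c$ and to bound the $C^\sigma[-1,1]$ norm of $w_{x,v}(t)=w(\exp(tv)x)$, uniformly over $x\in M$ and unit vectors $v\in\fs_c$. We use the same notation for $R$ and for arbitrary $v\in\fs_c$, so that
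\[
w_{\Psi x,\psi v}=Lw_{x,v}+R_{x,v}.
\]

Suppose first that $\tau<\sigma\chi_c$. Then $\tau<0$, and for any backward orbit of $x$,
\[
w_{x,v}=\sum_{k\ge1}L^{k-1}R_{x_{-k},\psi^{-k}v}.
\]
The $k$-th term has $C^\sigma$ norm $O(e^{k(\tau-\sigma\chi_c+\eps)})$ for every $\eps>0$, which gives the bound.

Suppose now that $\tau>\sigma\chi_c$. Let $\mathcal P$ be the space of polynomials of degree less than $\sigma$. Let $\widehat R_{x,v}$ be $R_{x,v}$ minus its Taylor polynomial in $\mathcal P$ at $0$. Its $C^\sigma[-1,1]$ norm is $O(|v|^\sigma)$, and by interpolation it depends continuously on $x$ in the $C^0$ norm. Therefore
\[
b_{x,v}=-\sum_{k\ge0}L^{-k-1}\widehat R_{\Psi^kx,\psi^kv}
\]
converges in $C^\sigma[-1,1]$ uniformly, and is $C^0$-continuous in $x$. The difference $u_{x,v}=w_{x,v}-b_{x,v}$ satisfies $u_{\Psi x,\psi v}\equiv Lu_{x,v}$ modulo $\mathcal P$. If $\Psi^kx=o$, it follows that
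\[
u_{x,v}\equiv L^{-k}u_{o,\psi^kv}\equiv u_{o,v}\pmod{\mathcal P}.
\]
Such $x$ are dense and $\mathcal P$ is closed in $C^0$, so the class of $u_{x,v}$ does not depend on $x$.

Now average over $x$ with respect to Haar measure. The average of $w_{x,v}(t)$ does not depend on $t$. Hence
\[
w_{x,v}-b_{x,v}+\int_Mb_{y,v}\,dy\ \in\ \mathcal P .
\]
This polynomial is uniformly bounded on $[-1,1]$, so its $C^\sigma$ norm is uniformly bounded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Corollary \ref{cor:straight}, $g\in C^1_s$. The maps $Z$ and $C_i$ from the proof of Proposition \ref{prop:C1} are now functions on $M$. The assertion about periodic points follows from $Df\circ Z=(Z\circ\Psi)\psi$.

Write $A_i=\psi|_{\fs_i}$. We first show that
\begin{equation}\label{eq:parallel}
C_i(sx)=P_{gx,g(sx)}^{-1}\,C_i(x)\qquad\text{for all }s\in N^s .
\end{equation}
Put $\varrho(x,s)=C_i(x)^{-1}P_{gx,g(sx)}C_i(sx)$. Then $\varrho(\Psi x,\Psi s)=A_i\varrho(x,s)A_i^{-1}$. So $\varrho(x,s)=\varrho(o,s)$ when $\Psi^kx=o$, and by density for all $x$. Thus $\varrho(o,\cdot)$ is an anti-homomorphism, and Lemma \ref{lem:rep} gives \eqref{eq:parallel}.

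Call $\sigma>0$ \emph{admissible} if $m=1$, or if $\sigma$ is neither an integer nor of the form $(\chi_a-\chi_b)/\chi_c$.

\begin{claim*}
If $g\in C^\rho_s$ with $\rho\ge1$, and $\sigma\le\min\{\rho,r-1\}$ is admissible, then $g\in C_s^{1+\sigma}$.
\end{claim*}

\begin{proof}[Proof of Claim]
By \eqref{eq:parallel} and Lemma \ref{lem:xi}, each $C_i$ is in $C^\sigma_s$. Since $E^s=Q_1\oplus\dots\oplus Q_m$, their sum $C(x):\fn^s\to E^s(gx)$ is an isomorphism. Put
\[
D(x)=C(\Psi x)^{-1}Df(gx)\,C(x),\qquad U(x)=C(x)^{-1}Z(x).
\]
Then $D\in C^\sigma_s$, $U$ is continuous, and $(U\circ\Psi)\psi=DU$. The blocks $D_{ab},U_{ab}:\fs_b\to\fs_a$ vanish for $a<b$, while $D_{aa}=A_a$ and $U_{aa}=\Id$. For $a>b$,
\[
U_{ab}\circ\Psi-A_aU_{ab}A_b^{-1}=\sum_{b\le l<a}D_{al}U_{lb}A_b^{-1}.
\]
The eigenvalues of $Y\mapsto A_aYA_b^{-1}$ have modulus $e^{\chi_a-\chi_b}$. By Lemma \ref{lem:linear} and induction on $a$, all $U_{ab}$ are in $C^\sigma_s$. So the leafwise derivative $Z=CU$ of $g$ is in $C^\sigma_s$.
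\end{proof}

The non-admissible numbers form a closed discrete set. Iterating the claim, we get $g\in C^{1+\sigma}_s$ for every admissible $\sigma\le r-1$. The inverse function theorem gives the same regularity for $h$ along $\cF^s$. This proves both parts of the theorem.
\end{proof}

\subsection{Constant stable spectrum implies conjugacy}

Here we assume the hypotheses of Theorem \ref{thm:B}. They have three consequences.
\begin{itemize}
\item $N^s$ is abelian, since $[\fn^s,\fn^s]\subset\fn^s\cap\fn_2$. We identify it with $\fn^s$, and write $x+s$ for $sx$ when $x\in X$.
\item $\psi|_{\fn^s}$ is diagonalizable over $\mathbb C$, since $\fn^s$ embeds in $\fn/\fn_2$.
\item Irrational vectors are dense in every nonzero $\psi$-invariant subspace of $\fn^s$.
\end{itemize}

The use of dense weak leaves to straighten a strong foliation goes back to Gogolev \cite{Go}, see also \cite{GKS,AGGS}. Wang \cite{W} passes from one conformal layer to a whole Lyapunov block by Fourier analysis. For us this passage is made by the following lemma.

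\begin{lemma}\label{lem:commute}
Consider an affine cocycle over $K$. Suppose there is a nonzero $\psi$-invariant subspace $U\subset K$ on which every map $a(x,\cdot)$ is linear. Then the cocycle splits.
\end{lemma}

\begin{proof}
For $s\in K$ and $v\in U$, expand $a(x,s+v)$ by (A2) in both orders. This gives
\[
P(x,s)a(x+s,v)-a(x,v)=P(x,v)a(x+v,s)-a(x,s).
\]
Fix $x$ and $s$. The left side is linear in $v$. Choose $k=O(\log(2+|v|))$ with $|\psi^kv|\le1$. By (A1) and (A3), $\|P(x,v)\|\le C_\eps e^{\eps k}$ for every $\eps>0$. So the right side is $o(|v|)$ as $|v|\to\infty$, and both sides vanish. Thus $a(x+v,\cdot)=P(x,v)^{-1}a(x,\cdot)$. By ergodicity, $U$ has a dense orbit in $X$, and Lemma \ref{lem:split} applies.
\end{proof}

\begin{lemma}\label{lem:conformal}
Consider an affine cocycle over $K$ with exponent $\chi$, such that $e^{-\chi}B$ preserves a continuous Euclidean norm. Suppose that $\psi|_K$ has an eigenvalue of modulus $e^\kappa\ge e^\chi$. Let $U\subset K$ be the sum of the eigenspaces with this modulus. Then every $a(x,\cdot)$ is linear on $U$.
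\end{lemma}

\begin{proof}
By (A3), $\|P(x,s)^{\pm1}\|=\|P(\Psi^kx,\psi^ks)^{\pm1}\|\to1$. So each $P(x,s)$ is an isometry. Put $\ell(x,v)=|a(x,v)|$. By (A2),
\[
\ell(x,v+v')\le\ell(x,v)+\ell(x+v,v').
\]
Since $\ell$ is bounded for $|v|\le1$, this implies
\begin{equation}\label{eq:coarse}
|\ell(x,v)-\ell(x,v')|\le C(1+|v-v'|).
\end{equation}
By (A3), we also have $\ell(x,v)=e^{k\chi}\ell(\Psi^{-k}x,\psi^{-k}v)$. If $\kappa>\chi$, letting $k\to\infty$ shows that $a(x,\cdot)$ vanishes on $U$.

Let $\kappa=\chi$, and let $v\in U$ be irrational. By Kingman's subadditive ergodic theorem, $\ell(\cdot,tv)/t$ converges in $L^1$ to a constant $c(v)$ as $t\to+\infty$. Put $t_k=e^{-k\chi}$. The map $e^{\chi}\psi^{-1}|_U$ is conjugate to an orthogonal map, so $\psi^{-k}v=t_kv+o(t_k)$ along a sequence of $k$ tending to infinity. Along this sequence, \eqref{eq:coarse} gives
\[
\ell(x,v)=\ell(\Psi^{-k}x,t_kv)/t_k+o(1)
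\]
uniformly in $x$. As $\Psi$ preserves the measure, $\ell(\cdot,v)=c(v)$ almost everywhere, hence everywhere. Moreover $c(tv)=tc(v)$ for $t>0$.

By continuity, for every $v\in U$ there is $c(v)$ with $\ell(x,tv)=tc(v)$ for all $x$ and all $t\ge0$. By (A2),
\[
|a(x,v'+tv)-a(x,v')|=tc(v)\qquad(v,v'\in U,\ t\ge0).
\]
The equality case of the Euclidean triangle inequality shows that $a(x,\cdot)|_U$ preserves midpoints. It is continuous and vanishes at $0$, so it is linear.
\end{proof}

\begin{proposition}\label{prop:straightB}
The map $f$ is straight.
\end{proposition}

\begin{proof}
Suppose that $a=a_i$ is defined, and write $K=K_i$ and $\chi=\chi_i$. Let $Q=Q^0\supsetneq\dots\supsetneq Q^l=0$ be the flag of Proposition \ref{prop:cocycle}(3), pulled back to $X$. The points of $M_f$ corresponding to $x$ and $x+s$ have exponentially asymptotic forward orbits. Since the flag is H\"older and invariant, the limit formula of Lemma \ref{lem:xi} shows that $P(x,s)$ preserves it.

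We prove by induction on $j<l$ that
\[
V_j=\{s\in K:\ a(x,s)\in Q^j_x\}
\]
is a $\psi$-invariant subspace independent of $x$. This is clear for $V_0=K$. Assume it for $j$.

\begin{claim*}
$\psi|_{V_j}$ has an eigenvalue of modulus at least $e^\chi$.
\end{claim*}

\begin{proof}[Proof of Claim]
At the point $g(o+s)$ of the leaf $\cF^i(go)$, consider the vectors of $E_i(o+s)$ which project into $Q^j_{o+s}$. They form a continuous nonzero distribution on the leaf. By Peano's theorem, it is tangent to an embedded $C^1$ arc $t\mapsto g(o+s(t))$, $0\le t\le1$, with $s(0)=0$. The derivative of $\xi_{go}$ along the arc lies in $Q^j_o$. So $s(1)$ is a nonzero vector of $V_j$.

The arc $t\mapsto g(o+\psi^{-k}s(t))$ is mapped to the previous one by $f^k$, and is tangent to $E_i$. Its length is therefore $O(e^{-k(\chi-\eps)})$ for every $\eps>0$. Cut its lift $G(\exp\psi^{-k}s(t))$ into pieces of length at most $1$. Since $H$ is at bounded distance from $\Id$, the parameter $\psi^{-k}s(t)$ changes by a bounded amount on each piece. Hence $|\psi^{-k}s(1)|=O(e^{-k(\chi-\eps)})$, which proves the claim.
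\end{proof}

Restricting $a$ to $V_j$ and projecting to $Q^j/Q^{j+1}$ gives an affine cocycle over $V_j$. By the claim and Lemma \ref{lem:conformal}, it is linear on a nonzero invariant subspace $U_j\subset V_j$. By Lemma \ref{lem:commute}, it splits. The set $V_{j+1}$ is the kernel of the resulting homomorphism, which completes the induction.

For $j=l-1$ no projection is involved, because $Q^l=0$. So $a(x,\cdot)$ itself is linear on $U_{l-1}$. Applying Lemma \ref{lem:commute} to the whole cocycle over $K$, we see that $a_i$ splits.
\end{proof}

The final step follows the outline of the one-dimensional argument in \cite{AGGS,GL}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We show by induction that all $c_\gamma$ take values in $K_i$. This holds for $i=1$. Assume it for some $i\le m$, and write $a_i(x,s)=C(x)\theta(s)$. We regard $y\in N$ also as the point $yo$ of $X$. Then $g(T_\gamma y)=\pi(G(y)\gamma)=g(y)$.

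For $s\in K_i$, we have $T_\gamma(sy)=s'\,T_\gamma(y)$, where
\[
s'=s+c_\gamma(sy)-c_\gamma(y)\in K_i .
\]
The definition of $a_i$ therefore gives $a_i(y,s)=a_i(T_\gamma y,s')$. That is,
\[
\theta(c_\gamma(sy))-\theta(c_\gamma(y))=\bigl(C(T_\gamma y)^{-1}C(y)-\Id\bigr)\theta(s).
\]
The left side is bounded in $s$ and the right side is linear, so both vanish. Since $K_i$ contains an irrational vector, $\theta\circ c_\gamma$ is constant by Lemma \ref{lem:const}. By \eqref{eq:c}, the map $\gamma\mapsto\theta\circ c_\gamma$ is a bounded homomorphism from $\Gamma$ to a vector space, so it is zero. Hence $c_\gamma$ takes values in $K_{i+1}$.

As $K_{m+1}=\{e\}$, the map $f$ is conjugate to $\Psi$. The regularity of the conjugacy follows from Propositions \ref{prop:straightB} and \ref{prop:C1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diffeo}]
Apply Theorem \ref{thm:B} to $f$ and to $f^{-1}$. By uniqueness, the two maps have the same $H$. So $h^{-1}$ has continuous partial derivatives along $\fn^s$ and $\fn^u$, and these are isomorphisms onto $E^s$ and $E^u$. Hence $h^{-1}$ is a $C^1$ diffeomorphism.
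\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
In view of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}, only $(2)\Rightarrow(3)$ remains. Let $\rho\in(1,r)$ be a non-integer. The map $y\mapsto N^uH(y)$ from $N$ to $N^u\backslash N$ is constant on unstable leaves. By the proof of Theorem \ref{thm:A}, it is a $C^\rho$ local diffeomorphism on stable leaves, with locally uniform bounds. By Journ\'e's lemma it is a $C^\rho$ submersion. The kernel of its derivative is the unstable bundle, which is thus $C^{\rho-1}$.
\end{proof}

\subsection{Counterexamples}

The following maps are skew products in the spirit of de la Llave's examples \cite{L}.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\fk\supset\fn_2$ be a proper rational $\psi$-invariant subspace of $\fn$. It defines a toral factor $\varpi:M\to\T=N/(\exp\fk)\Gamma$, on which $\Psi$ induces a hyperbolic endomorphism $A$. Take a nonzero $Y\in\fn^s$ and a $C^1$-small smooth function $b$ on $\T$, viewed also as a function on $M$. Then
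\[
f(x)=\exp(b(x)Y)\,\Psi(x)
\]
is an Anosov map with linear part $\Psi$, and
\begin{equation}\label{eq:Df}
Df(x)v=e^{b(x)\operatorname{ad}Y}\psi v+d_xb(v)\,Y .
\end{equation}

(1) By \cite[Remark 3.3]{GL}, some eigenvalue of $\psi$ on $\fn/\fn_2$ is a unit. Let $\fk/\fn_2$ be the sum of the generalized eigenspaces of the non-units. Then $A$ is an automorphism. Choose $Y\notin\fk$. The map $f$ covers a diffeomorphism of $\T$, and by \eqref{eq:Df} the matrix $Df(x)$ depends only on $\varpi(x)$. So all backward orbits of a point carry the same sequence of derivatives, and define the same unstable space. Thus $f$ is special, and it is conjugate to $\Psi$ by Theorem \ref{thm:C}.

Choose $b$ with $b(o)=0$ and $d_ob(\psi^{-1}Y)\ne0$. Then $o$ is fixed, $E^s(o)=\fn^s$, and
\[
\det Df|_{E^s(o)}=\bigl(1+d_ob(\psi^{-1}Y)\bigr)\det\psi|_{\fn^s}.
\]
So the stable spectrum of $o$ differs from that of $\Psi$.

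(2) We first choose $\fk$ with $\fk\cap\fn^s\ne0$. If $\fn^s\cap\fn_2\neq0$, take $\fk=\fn_2$. Otherwise $\psi$ is reducible on $\fn/\fn_2$ and has a stable eigenvalue there, with minimal polynomial $\mathsf p$ over $\mathbb Q$. Let $\fk/\fn_2$ be the cyclic subspace generated by a nonzero rational vector in $\ker\mathsf p(\psi)$. Its characteristic polynomial is $\mathsf p$, so it is proper and contains a stable vector.

Take $Y\in\fk\cap\fn^s$. By \eqref{eq:Df}, $Df$ preserves the lower central series refined by $\fk$, and acts as $\psi$ on the successive quotients. So every periodic point of $f$ has the stable spectrum of $\Psi$.

Since $\Psi$ is totally non-invertible, $A$ has degree at least $2$. Choose $\delta>0$ such that distinct points with the same $A$-image are more than $2\delta$ apart. Pick $t_1\ne0$ with $At_1=0$. We can choose successive preimages $t_2,t_3,\dots$ of $t_1$ outside $B(t_1,\delta)$. As $\Psi$ maps fibers of $\varpi$ onto fibers, these points lift to a backward $\Psi$-orbit $(o,x_1,x_2,\dots)$. Let $b$ be supported in $B(t_1,\delta)$, with $b(t_1)=0$ and $d_{x_1}b|_{\fn^u}\ne0$.

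Both $(o,o,\dots)$ and $(o,x_1,x_2,\dots)$ are backward orbits of $f$. The first defines the unstable space $\fn^u$ at $o$. The second defines $\{\psi v+d_{x_1}b(v)Y:v\in\fn^u\}$, which is different. So $f$ is not special, and hence is not conjugate to $\Psi$.
\end{proof}

\end{document}
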